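\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\renewcommand{\H}{\mathcal{H}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\corank}{corank}

\title{A Short Proof of Black-box Identity Testing for\\
Noncommutative Rational Formulas via Hilbert Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arvind, Chatterjee, and Mukhopadhyay \cite{ACM22} constructed a
quasipolynomial-size hitting set for noncommutative rational formulas over
$\Q$ of inversion height two. A recent preprint of OpenAI \cite{OAI26b}
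achieves polynomial size for every inversion height.

We give a short, self-contained proof of the stronger statement. It rests on
two lemmas. The first uses one Wronskian to show that a fixed tuple, built from
scaled Hilbert matrices, makes every small linear pencil without a shrunk
subspace almost invertible. The second passes a curve through this tuple along
which these pencils are generically invertible. The hitting set consists of
$O(n^2s^6)$ points of the curve, and its matrices have dimension $O(ns^2)$,
for formulas of size $s$ in $n$ variables. The proof uses no earlier hitting
set, no dimension expander, and no theory of division algebras.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{noncommutative rational formula} builds an expression from
noncommuting variables and scalars by additions, multiplications, and
inversions. Its \emph{inversion height} is the depth to which inversions are
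nested. Such a formula can be evaluated on square matrices, provided that every
matrix it tries to invert is nonsingular. The \emph{rational identity testing}
problem (RIT) asks whether the value is zero wherever it is defined. By
Amitsur's description of the free skew field \cite{Ami66}, this asks whether
the formula represents the zero element of that field.

Hrube\v{s} and Wigderson \cite{HW15} reduced RIT to the singularity problem for
linear pencils. This led to deterministic polynomial-time algorithms when the
formula is given \cite{GGOW16,IQS18}, and to a randomized one when it can only
be evaluated \cite{DM17}. A deterministic algorithm in the latter, black-box,
model needs a \emph{hitting set}: a list of matrix tuples such that each
nonzero formula is defined and nonzero at one of them.

Forbes and Shpilka \cite{FS13} found a quasipolynomial-size hitting set for
formulas without inversions. The main theorem of Arvind, Chatterjee, and
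Mukhopadhyay \cite{ACM22} handles inversion height two. It gives a hitting set
of rational matrices of dimension $\poly(n,s)$, with size and construction time
$(ns)^{O(\log ns)}$. Its proof embeds the Forbes--Shpilka set in a cyclic
division algebra, and then expands twice in generalized power series. The same
authors later reached all heights in quasipolynomial time \cite{ACM24}. In 2026,
polynomial bounds were obtained for formulas without inversions
\cite{OAI26a,BLM26,Lu26}, and for all rational formulas over $\Q$
\cite{OAI26b}.

We prove the following theorem, which contains the main theorem of \cite{ACM22}.

\begin{theorem}\label{thm:main}
Given $n,s\geq 1$, one can construct in deterministic $\poly(n,s)$ time a set
$\H\subseteq\M_d(\Q)^n$, with $d=O(ns^2)$ and $|\H|=O(n^2s^6)$, that has the
following property. Every nonzero rational formula over $\Q$ in $n$ variables,
of size at most $s$ and of any inversion height, is defined and invertible at
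some point of $\H$.
\end{theorem}

The existence of such a set with polynomial bounds is the theorem of
\cite{OAI26b}. Our contribution is a simpler proof.

\subsection*{Proof Idea}

We follow the three-step plan of \cite{OAI26b}, which is the closest earlier
work and the simplest earlier proof that we know. First replace the formula by
pencils that have no shrunk subspace. Then find $d\times d$ matrices at which
each such pencil has corank less than $d$. Finally deform the matrices so that
the corank drops to zero. The first step is the standard one from \cite{HW15}.
We carry out the other two differently.

For the second step, \cite{OAI26b} constructs rectangular maps over $\Q[t]$ and
proves that they expand all small subspaces over the field $\Q((t))$. That
argument uses integral bases, reduction modulo $t$, and a comparison of the
vanishing sequences of two spaces at $n+1$ points. We instead take the rational
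matrices
\[
H_i=\left(\frac{(i+1)^{j+k+1}}{j+k+1}\right)_{0\leq j,k<d},
\qquad 0\leq i\leq n.
\]
Their entries are Taylor coefficients of logarithms. A large kernel therefore
produces a combination of logarithms that vanishes to very high order at the
origin, and comparing the order and the degree of one Wronskian rules this out.

For the third step, \cite{OAI26b} lifts the matrices to a division algebra with
two more parameters and a root of unity. It then removes the root of unity and
searches a three-dimensional grid. We regard a rational $d\times d$ matrix as a
linear map on a cyclotomic field of degree $d$, write it as $\sum_k b_k\sigma^k$
where $\sigma$ generates the Galois group, and deform it to
$\sum_k v^kb_k\sigma^k$. This matrix is already rational and has only one
parameter. A direct substitution shows that one kernel vector of a pencil
yields $d$ of them, which is all we need.

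Both lemmas adapt known ideas. The Wronskian count is a zero estimate in the
style of Shidlovsky's lemma for Pad\'e approximation (see \cite{Fis16}).
Wronskians of logarithms and iterated integrals underlie the hitting sets for
polynomials in \cite{OAI26a,BLM26}. Wronskians are also the tool behind the
subspace designs of Guruswami and Kopparty \cite{GK16}, and they are played
against shrunk subspaces both in \cite{OAI26b} and in the NC algorithm for
noncommutative rank of Chatterjee, Ghosh, Gurjar, Raj, and Thierauf
\cite{CGG26}. The deformation is a form of the regularity lemma of Ivanyos,
Qiao, and Subrahmanyam \cite{IQS17}. Our curve lies in a cyclic division
algebra, as in their work and in \cite{ACM22}, although we never use this fact.

\subsection*{Organization}

Section~\ref{sec:prelim} fixes notation and recalls the reduction to pencils.
Sections~\ref{sec:hilbert} and~\ref{sec:curve} prove the two lemmas, and
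Section~\ref{sec:together} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:conclusion} contains closing remarks.

\section{Background and Notation}\label{sec:prelim}

We write $\M_d(R)$ for the $d\times d$ matrices over $R$. The \emph{corank} of a
square matrix is the dimension of its kernel.

\subsection{Formulas and Linear Pencils}

A rational formula $\Phi$ is a tree whose leaves are variables
$x_1,\ldots,x_n$ or rational numbers, and whose other nodes are binary $+$ and
$\times$ gates or unary inverse gates. Its \emph{size} is the number of nodes.
Its domain $\dom(\Phi)$ consists of the tuples $q\in\M_e(\Q)^n$, for all
$e\geq1$, at which every inverse gate receives an invertible matrix. We call
$\Phi$ \emph{nonzero} if $\Phi(q)\neq0$ for some $q\in\dom(\Phi)$.

A \emph{pencil} of size $m$ is an expression $L=A_0+\sum_{i=1}^nA_ix_i$ with
$A_i\in\M_m(\Q)$. Its value at $q$ is
$L(q)=A_0\otimes I+\sum_{i=1}^nA_i\otimes q_i$.

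\begin{definition}[see \cite{FR04,IQS17}]
A subspace $U\subseteq\Q^m$ is a \emph{shrunk subspace} of $L$ if
$\dim\sum_{i=0}^nA_iU<\dim U$.
\end{definition}

\begin{fact}\label{fact:shrunk}
If $\corank L(q)<e$ for some $q\in\M_e(\Q)^n$, then $L$ has no shrunk subspace.
\end{fact}

\begin{proof}
The matrix $L(q)$ maps $U\otimes\Q^e$ into $(\sum_iA_iU)\otimes\Q^e$. If $U$ is
shrunk, the second space has dimension smaller by at least $e$.
\end{proof}

The next construction is from \cite{HW15}. We include it for completeness.

\begin{lemma}\label{lem:pencil}
For every formula $\Phi$ of size $s$ there is a pencil $P_\Phi$ of size at most
$2s+1$ such that $\corank P_\Phi(q)=\corank\Phi(q)$ for all $q\in\dom(\Phi)$.
\end{lemma}

\begin{proof}
We build a pencil $L$ of size at most $2s$, a rational row $\mathbf c$, and a
rational column $\mathbf b$, such that for all $q\in\dom(\Phi)$ the matrix
$L(q)$ is invertible and
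$\Phi(q)=(\mathbf c\otimes I)L(q)^{-1}(\mathbf b\otimes I)$. Then
\[
P_\Phi=\begin{pmatrix}L&\mathbf b\\ \mathbf c&0\end{pmatrix}
\]
works, because the Schur complement of $L(q)$ in $P_\Phi(q)$ is $-\Phi(q)$.
The triple is defined recursively by the following table, and each line follows
from block inversion.
\[
\begin{array}{c|ccc}
\Phi&\mathbf c&L&\mathbf b\\ \hline
\text{leaf }a&(1\ \ 0)&
 \begin{pmatrix}1&-a\\0&1\end{pmatrix}&
 \begin{pmatrix}0\\1\end{pmatrix}\rule{0pt}{22pt}\\[12pt]
\Phi_1+\Phi_2&(\mathbf c_1\ \ \mathbf c_2)&
 \begin{pmatrix}L_1&0\\0&L_2\end{pmatrix}&
 \begin{pmatrix}\mathbf b_1\\ \mathbf b_2\end{pmatrix}\\[12pt]
\Phi_1\Phi_2&(\mathbf c_1\ \ 0)&
 \begin{pmatrix}L_1&-\mathbf b_1\mathbf c_2\\0&L_2\end{pmatrix}&
 \begin{pmatrix}0\\ \mathbf b_2\end{pmatrix}\\[12pt]
\Phi_1^{-1}&(0\ \ {-1})&
 \begin{pmatrix}L_1&\mathbf b_1\\ \mathbf c_1&0\end{pmatrix}&
 \begin{pmatrix}0\\1\end{pmatrix}
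\end{array}
\]
Each node adds at most two to the size of $L$.
\end{proof}

\subsection{Wronskians and Logarithms}

\begin{fact}[Wronskian criterion, see \cite{BD10}]\label{fact:wronskian}
If $w_1,\ldots,w_l\in\Q[[t]]$ are linearly independent over $\Q$, then their
Wronskian $\det\bigl(w_k^{(j)}\bigr)_{0\leq j<l,\,1\leq k\leq l}$ is nonzero.
\end{fact}

For $0\leq i\leq n$, put $a_i=i+1$ and
\[
\lambda_i=-\log(1-a_it)=\sum_{k\geq1}\frac{a_i^k}{k}\,t^k\in\Q[[t]].
\]

\begin{fact}\label{fact:logs}
If $h_0,\ldots,h_n\in\Q[t]$ and $\sum_ih_i\lambda_i$ is a polynomial, then every
$h_i$ is zero.
\end{fact}

\begin{proof}
Continue the sum analytically along a loop that winds once around $1/a_i$ and
around no other $1/a_j$. It changes by $\pm2\pi\sqrt{-1}\,h_i$, whereas a
polynomial does not change.
\end{proof}

\subsection{Cyclotomic Fields}\label{sec:cyclotomic}

Let $p$ be a prime, $d=p-1$, and $K=\Q(\omega)$, where $\omega$ is a primitive
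$p$th root of unity. The Galois group of $K/\Q$ is cyclic of order $d$. It is
generated by $\sigma:\omega\mapsto\omega^\gamma$, where $\gamma$ is a primitive
root modulo $p$. We identify $K$ with $\Q^d$ through the basis
$1,\omega,\ldots,\omega^{d-1}$. Thus $\sigma$, and multiplication by any
$b\in K$, are matrices in $\M_d(\Q)$.

\begin{fact}\label{fact:dedekind}
Every matrix in $\M_d(\Q)$ can be written uniquely as
$\sum_{k=0}^{d-1}b_k\sigma^k$ with $b_k\in K$.
\end{fact}

\begin{proof}
Distinct automorphisms of $K$ are linearly independent over $K$
\cite[Chapter VI, \S4]{Lang}. So these sums form a $\Q$-space of dimension $d^2$.
\end{proof}

\section{Almost Full Rank from Hilbert Matrices}\label{sec:hilbert}

Let $d\geq1$, and let $H_i=\bigl(a_i^{j+k+1}/(j+k+1)\bigr)_{0\leq j,k<d}$ as in
the introduction. The Hilbert matrix $H_0$ is invertible, being the Gram matrix
of $1,t,\ldots,t^{d-1}$ on $[0,1]$. Define
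\begin{equation}\label{eq:X}
X=(H_0^{-1}H_1,\ldots,H_0^{-1}H_n)\in\M_d(\Q)^n.
\end{equation}
The point of the next lemma is that its bound does not depend on $d$.

\begin{lemma}\label{lem:hilbert}
If a pencil $L$ of size $m$ has no shrunk subspace, then
$\corank L(X)\leq2(n+2)m^2$.
\end{lemma}

\begin{proof}
Put $\kappa=2(n+2)m$ and suppose that $\corank L(X)>m\kappa$.

\smallskip\noindent\emph{Step 1: a series that vanishes to high order.}
Identify $z=(z_0,\ldots,z_{d-1})\in\Q^d$ with the polynomial
$\sum_kz_kt^{d-1-k}$. For $0\leq j<d$, the coefficient of $t^{d+j}$ in the
product of this polynomial with $\lambda_i$ is $(H_iz)_j$. Also
$(I\otimes H_0)L(X)=\sum_{i=0}^nA_i\otimes H_i$. Hence the kernel of $L(X)$
consists of the vectors $f\in\Q[t]^m$ of degree less than $d$ for which
$\sum_i\lambda_iA_if$ has no terms of degree $d,\ldots,2d-1$.

Requiring the next $\kappa$ terms to vanish as well imposes $m\kappa$ linear
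conditions. So there are $f,g\in\Q[t]^m$ of degree less than $d$, with
$f\neq0$, such that
\begin{equation}\label{eq:pade}
R:=\sum_{i=0}^n\lambda_iA_if-g\equiv0\pmod{t^{2d+\kappa}}.
\end{equation}

\smallskip\noindent\emph{Step 2: a nonzero Wronskian.}
Let $f_1,\ldots,f_r$ be a basis of the $\Q$-span of the entries of $f$, so that
$1\leq r\leq m$. Write $f=\sum_kf_ku_k$ with $u_k\in\Q^m$. Since the entries of
$f$ span an $r$-dimensional space, $u_1,\ldots,u_r$ are linearly independent.
Their span is not shrunk, so the $m\times(n+1)r$ matrix $C$ with columns
$A_iu_k$ has rank at least $r$. After renumbering its rows, and the entries of
$R$ and $g$ accordingly, the first $r$ rows of $C$ are linearly independent.
The corresponding entries of $R$ are
\[
R_\mu=\sum_{i=0}^n\lambda_ih_{\mu i}-g_\mu,
\qquad\text{where}\quad
h_{\mu i}=\sum_{k=1}^rC_{\mu,(i,k)}\,f_k
\qquad(1\leq\mu\leq r).
\]
Suppose that $\sum_\mu\alpha_\mu R_\mu$ is a polynomial, with
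$\alpha_\mu\in\Q$. By Fact~\ref{fact:logs}, $\sum_\mu\alpha_\mu h_{\mu i}=0$ for
every $i$. Hence $\sum_\mu\alpha_\mu C_{\mu,(i,k)}=0$ for all $i$ and $k$, and
so $\alpha=0$. It follows that $f_1,\ldots,f_r,R_1,\ldots,R_r$ are linearly
independent over $\Q$. By Fact~\ref{fact:wronskian}, their Wronskian $W$ is
nonzero.

\smallskip\noindent\emph{Step 3: order against degree.}
The rows of the Wronskian matrix are the derivatives of orders $j<2r$. By
\eqref{eq:pade}, each of its last $r$ columns is divisible by
$t^{2d+\kappa-2r}$. Therefore $t^{r(2d+\kappa-2r)}$ divides $W$.

Now subtract the vector $\sum_i\lambda_i\bigl(h_{\mu i}^{(j)}\bigr)_{j<2r}$ from
the column of $R_\mu$. This vector is a $\Q[[t]]$-linear combination of the
first $r$ columns, so $W$ is unchanged. By the Leibniz rule, the entry in row
$j$ becomes
\[
\sum_{i=0}^n\sum_{l=1}^j\binom jl\lambda_i^{(l)}h_{\mu i}^{(j-l)}-g_\mu^{(j)},
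\qquad\text{where}\quad
\lambda_i^{(l)}=\frac{(l-1)!\,a_i^l}{(1-a_it)^l}.
\]
No logarithm remains. Multiplying the last $r$ columns by
$D=\prod_{i=0}^n(1-a_it)^{2r}$ turns their entries into polynomials of degree
less than $d+2r(n+1)$. The first $r$ columns have degree less than $d$. Thus
$D^rW$ is a nonzero polynomial of degree less than $r(2d+2r(n+1))$, and it is
divisible by $t^{r(2d+\kappa-2r)}$. This forces $\kappa<2r(n+2)\leq\kappa$, a
contradiction.
\end{proof}

\section{Full Rank along a Curve}\label{sec:curve}

Let $d=p-1$ for a prime $p$, and let $K$ and $\sigma$ be as in
Section~\ref{sec:cyclotomic}. Given $X\in\M_d(\Q)^n$, write
$X_i=\sum_{k<d}b_{ik}\sigma^k$ by Fact~\ref{fact:dedekind}. For an
indeterminate $v$, define the tuple $X(v)$ by
\begin{equation}\label{eq:curve}
X_i(v)=\sum_{k=0}^{d-1}v^k\,b_{ik}\sigma^k\in\M_d(\Q[v]).
\end{equation}
Its entries have degree less than $d$, and $X(1)=X$.

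\begin{lemma}\label{lem:curve}
If a pencil $L$ satisfies $\corank L(X)<d$, then $\det L(X(v))$ is a nonzero
polynomial in $\Q[v]$.
\end{lemma}

\begin{proof}
Let $L$ have size $m$. Identify $\Q^m\otimes\Q^d$ with $K^m$, and let $\sigma$
act on each coordinate. Then $L(X(v))=\sum_{k<d}v^kM_k\sigma^k$, where
$M_k\in\M_m(K)$ is $\sum_{i\geq1}b_{ik}A_i$, with $A_0$ added when $k=0$.

Suppose that the determinant is zero. Then the kernel contains a nonzero
polynomial vector $y=\sum_{j\geq0}y_jv^j$ with $y_j\in K^m$. Dividing by a
power of $v$, we may assume $y_0\neq0$. With $y_j=0$ for $j<0$, membership in
the kernel means that
\[
\sum_kM_k\,\sigma^k(y_{j-k})=0\qquad\text{for all }j.
\]
Take $\beta\in K$ and replace every $y_j$ by $\sigma^j(\beta)y_j$. This
multiplies the $j$th equation by $\sigma^j(\beta)$, because
$\sigma^k(\sigma^{j-k}(\beta))=\sigma^j(\beta)$. So
$\sum_j\sigma^j(\beta)y_jv^j$ also lies in the kernel.

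Let $\beta$ run over a $\Q$-basis of $K$. We obtain $d$ kernel vectors whose
constant terms $\beta y_0$ are linearly independent over $\Q$. The vectors are
therefore linearly independent over $\Q(v)$. Hence all minors of $L(X(v))$ of
order $md-d+1$ vanish identically. Setting $v=1$ gives $\corank L(X)\geq d$,
contrary to the hypothesis.
\end{proof}

\section{Putting the Pieces Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=2s+1$ and $B=2(n+2)m^2$. By Bertrand's postulate there is a prime $p$
with $B+1<p\leq2B+2$. Let $d=p-1$, so that $B<d=O(ns^2)$, and let $N=smd^2$.
With $X$ as in \eqref{eq:X} and $X(v)$ as in \eqref{eq:curve}, define
\[
\H=\{X(1),X(2),\ldots,X(N)\}\subseteq\M_d(\Q)^n.
\]
Then $|\H|=O(n^2s^6)$. We find $p$ and $\gamma$ by exhaustive search. Computing
$X$ and the $b_{ik}$ amounts to solving rational linear systems of polynomial
size and bit length. Hence $\H$ can be written down in $\poly(n,s)$ bit
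operations.

Let $\Phi$ be a nonzero formula of size at most $s$, and choose
$q\in\M_e(\Q)^n$ in $\dom(\Phi)$ with $\Phi(q)\neq0$. Let $\mathcal S$ consist
of $\Phi$ and the subformulas that feed its inverse gates, so
$|\mathcal S|\leq s$. Every $\Psi\in\mathcal S$ is defined and nonzero at $q$.
By Lemma~\ref{lem:pencil}, the pencil $P_\Psi$ has size at most $m$ and
$\corank P_\Psi(q)<e$. It has no shrunk subspace by Fact~\ref{fact:shrunk}, so
Lemma~\ref{lem:hilbert} gives $\corank P_\Psi(X)\leq B<d$. By
Lemma~\ref{lem:curve}, the polynomial
\[
\Delta(v)=\prod_{\Psi\in\mathcal S}\det P_\Psi(X(v))
\]
is nonzero. Its degree is at most $s\cdot md(d-1)<N$, so $\Delta(\nu)\neq0$ for
some $\nu\in\{1,\ldots,N\}$.

We show by induction on size that every $\Psi\in\mathcal S$ is defined and
invertible at $X(\nu)$. The inputs to the inverse gates of $\Psi$ are smaller
members of $\mathcal S$, so $\Psi$ is defined there. Lemma~\ref{lem:pencil} then
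gives $\corank\Psi(X(\nu))=\corank P_\Psi(X(\nu))=0$. Taking $\Psi=\Phi$
completes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Lemmas~\ref{lem:hilbert} and~\ref{lem:curve} make no reference to formulas.
They show that every rational pencil of size at most $2s+1$ with no shrunk
subspace is invertible at some point of $\H$. This recovers the hitting set for
pencils that is also obtained in \cite{OAI26b}.

The list $\H$ can be replaced by one tuple of larger dimension. Let $T$ be the
companion matrix of $v^N-2$, and put $X_i^*=\sum_k(b_{ik}\sigma^k)\otimes T^k$.
Over $\mathbb C$, the tuple $X^*$ is similar to the direct sum of the tuples
$X(\theta)$ with $\theta^N=2$. No such $\theta$ is a root of $\Delta$, since
$v^N-2$ is irreducible over $\Q$ and $\deg\Delta<N$. The induction above
therefore shows that every nonzero formula of size at most $s$ is defined and
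invertible at $X^*\in\M_{dN}(\Q)^n$.

Like the main theorems of \cite{ACM22,OAI26b}, Theorem~\ref{thm:main} concerns
formulas with rational constants. We used this in Lemma~\ref{lem:curve}, where
$\sigma$ must commute with the coefficients of the pencil. The logarithms and
the Wronskian criterion require characteristic zero, and we do not know an
equally short argument in small characteristic.

\end{document}
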